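\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nm}{\mathrm{Nm}}

\begin{document}

\title{A Mordell--Lang theorem for Markoff--Hurwitz varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an effective Mordell--Lang theorem for the Markoff--Hurwitz varieties in every dimension. The elements of the Markoff group that carry a given real point into a given subvariety form a finite union of products of cosets of subgroups generated by Markoff moves. Consequently the integer points on every subvariety can be determined by an algorithm, and when there are infinitely many, they grow with one of Baragar's exponents.
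\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq3$ and $a>0$, and let $V=V_{n,a}\subset\C^n$ be the Markoff--Hurwitz variety
\[
x_1^2+x_2^2+\ldots+x_n^2=ax_1x_2\ldots x_n .
\]
The \emph{Markoff move} $m_i$ replaces $x_i$ by $x_i':=a\prod_{l\neq i}x_l-x_i$. These involutions define an action of $\G:=C_2^{*n}$ on $V$. When $a$ is an integer, $V(\Z_+)$ is a finite union of orbits \cite{HUR}. When $(n,a)=(4,1)$, Huang and Norbury \cite{HN} identified $V(\R_+)$ with the Teichm\"uller space of the thrice punctured projective plane $\Sigma$. An orbit then records the lengths of all one sided simple closed geodesics of one hyperbolic structure.

An orbit of $\G$ in $V$ is a nonlinear analog of a finitely generated subgroup of a torus. For the torus, Laurent \cite{LAU} determined which subsets of such a group are cut out by polynomial equations.

\begin{thm}[Laurent]
If $\Gamma\subset(\C^*)^d$ is a finitely generated subgroup and $Z$ is Zariski closed, then $\Gamma\cap Z$ is a finite union of cosets of subgroups of $\Gamma$.
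\end{thm}

Our purpose is to prove the corresponding statement for $V$. For $I\subset[n]:=\{1,\ldots,n\}$ let $\G_I$ be the subgroup generated by the $m_i$ with $i\in I$. A \emph{chain} is a subset of $\G$ of the form
\[
g_0\G_{I_1}g_1\G_{I_2}\ldots\G_{I_r}g_r,\qquad r\geq0,\quad g_j\in\G,\quad|I_j|\geq2 .
\]

\begin{thm}\label{thm:main}
For any $o\in V(\R_+)$ and any Zariski closed $Z\subset\C^n$, the set
\[
\{\,g\in\G\::\:g.o\in Z\,\}
\]
is a finite union of chains. The chains can be computed if $a$, $o$ and the equations of $Z$ are algebraic.
\end{thm}

To see how products arise, note that the surface $x_3^2+x_4^2+8=4x_3x_4$ in $V_{4,1}$ contains $\G_{\{1,2\}}\G_{\{3,4\}}.(2,2,2,2)$. We write $x_J$ for the tuple $(x_l)_{l\in J}$.

\begin{cor}\label{cor:main}
Let $a$ be a positive integer.
\begin{enumerate}
\item There is an algorithm that, given $f_1,\ldots,f_s\in\Z[x_1,\ldots,x_n]$, describes all $x\in V(\Z)$ with $f_1(x)=\ldots=f_s(x)=0$. In particular it decides whether there are none, finitely many, or infinitely many.
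\item Let $W\subset V$ be irreducible of positive dimension, with a Zariski dense set of integer points. Then for some $g\in\G$, some $J$ with $|J|\leq n-2$, and some irreducible $Y\subset\C^J$,
\[
g.W=\{\,x\in V\::\:x_J\in Y\,\}.
\]
\end{enumerate}
\end{cor}

The closest earlier result is due to Whang \cite[Theorem 1.3]{WHANG}. He determined effectively the integer points on nondegenerate \emph{curves} in the relative $\mathrm{SL}_2$ character varieties of orientable surfaces. His work includes the Markoff surface, and so covers Corollary \ref{cor:main} for $n=3$. For the orbit of a \emph{single} automorphism of an affine variety, a Mordell--Lang theorem was proved by Bell \cite{BELL}. For several maps there is no such theorem in general, even if they commute \cite{SY}. Theorem \ref{thm:main} allows subvarieties of any dimension and the whole group $\G$.

The integer points of $V$ itself were counted by Zagier \cite{ZAG} for $n=3$, and to exponential order by Baragar \cite{BAR1,BAR2} for all $n$. Baragar's exponents $\beta(n)$ satisfy $\beta(3)=2$ and $2.430<\beta(4)<2.477$. Let $B(R)$ be the ball of radius $R$ for the sup norm $\|\cdot\|$. We will use the following case of \cite[Theorem 3]{GMR}.

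\begin{thm}[Gamburd--Magee--Ronan]\label{thm:GMR}
If $a$ is a positive integer and $V_{n,a}(\Z)$ is infinite, then $|V_{n,a}(\Z)\cap B(R)|\sim c(\log R)^{\beta(n)}$ for some $c>0$.
\end{thm}

Magee \cite{MAGEE} extended this to all orbits in $V_{4,1}(\R_+)$, and deduced an asymptotic formula for one sided simple closed geodesics on $\Sigma$. Theorem \ref{thm:main} gives the order of growth on every subvariety. Put $\beta(2):=1$.

\begin{thm}\label{thm:count}
Let $o\in V(\R_+)$ and let $Z\subset V$ be Zariski closed. If $\G.o\cap Z$ is infinite, there are integers $2\leq m\leq\dim Z+1$ and $t\geq0$ such that
\[
|\G.o\cap Z\cap B(R)|\asymp(\log R)^{\beta(m)}(\log\log R)^t,\qquad R\to\infty .
\]
For integer $a$ the same holds with $V(\Z)$ in place of $\G.o$.
\end{thm}

Part of the argument is uniform in $o$. This has a geometric consequence for the complex $\mathcal C$ of one sided simple closed curves in $\Sigma$, recalled in Section \ref{sec:curves}.

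\begin{thm}\label{thm:curves}
Let $Z$ be a proper Zariski closed subset of $V_{4,1}$. There is a bounded subset of $\mathcal C$ that contains a shortest one sided simple closed geodesic of every hyperbolic structure in $Z\cap V_{4,1}(\R_+)$.
\end{thm}

The idea of the proofs is that after a sufficiently complicated sequence of moves, distinct monomials in the coordinates have very different sizes and so cannot cancel. On taking logarithms the moves become nearly linear, as in \cite{ZAG,BAR1,GMR}. For the exactly linear moves, the fact we need is the rational independence of the letter frequencies of Arnoux--Rauzy words. This was conjectured by Arnoux and Starosta and proved by Dynnikov, Hubert and Skripchenko \cite{DHS} and by Andrieu \cite{AND}. The shrinking interval in Lemma \ref{lem:interval} is essentially Andrieu's argument. What we add is a bound for the nonlinear errors that is independent of the length of the word, and an induction that handles words in which some moves are absent for a long time.

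Some condition on $o$ is needed in Theorem \ref{thm:main}: the stabilizer of the point $(0,0,1,\sqrt{-1})\in V_{4,1}$ is not a finite union of chains. We do not treat general complex orbits. We also mention that a proof of Vojta's conjecture has recently been announced \cite{OAI}. That conjecture says that integer points are not dense on subvarieties of log general type. It does not by itself identify the other subvarieties or their integer points, and we make no use of it.

\section{Orbits on the positive locus}

Multiplication by $a^{1/(n-2)}$ identifies $V_{n,a}$ with $V_{n,1}$ and commutes with the moves. So \emph{we take $a=1$ from now on}, except when discussing integer points. On $V$ we have
\begin{equation}\label{eq:vieta}
x_i+x_i'=\prod_{l\neq i}x_l,\qquad x_ix_i'=\sum_{l\neq i}x_l^2,
\end{equation}
so the moves preserve $V(\R_+)$. For $i\neq j$ put $p_{ij}(x):=\prod_{l\neq i,j}x_l$. If $x\in V(\R_+)$ then $p_{ij}x_ix_j>x_i^2+x_j^2$, so $p_{ij}>2$. It follows that $\|x\|>1$, and that
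\begin{equation}\label{eq:up}
x_i\geq x_j\quad\Longrightarrow\quad x_j'=p_{ij}x_i-x_j\geq(p_{ij}-1)x_i>x_i .
\end{equation}

Call $o\in V(\R_+)$ a \emph{root} if $o_i'\geq o_i$ for all $i$. The next lemma is the descent of Markoff and Hurwitz.

\begin{lem}\label{lem:root}
Any $x\in V(\R_+)$ is taken to a root by finitely many moves, each of which decreases a coordinate. For integer $a$, the roots in $V_{n,a}(\Z_+)$ lie in $B(n^3)$.
\end{lem}

\begin{proof}
If $x_i'<x_i$ then $x_i$ is the unique largest coordinate, by (\ref{eq:up}). Suppose such moves can be made forever. The points converge to some $y\in V$ with nonnegative coordinates, and two indices $i\neq j$ are each moved infinitely often. Then $y_i=y_j=\|y\|\geq1$. In the limit, (\ref{eq:vieta}) gives $2y_i^2=\prod_l y_l=\sum_l y_l^2$. So all other coordinates of $y$ vanish, and then $2y_i^2=\prod_l y_l=0$, a contradiction.

Now let $x_1\leq\ldots\leq x_n$ be an integer root and put $p:=ax_1\ldots x_{n-2}\geq3$. The monic quadratic with zeros $x_n\leq x_n'$ is nonnegative at $x_{n-1}$, so
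\[
(p-2)x_{n-1}^2\leq x_1^2+\ldots+x_{n-2}^2\leq(n-2)x_{n-1}^2 .
\]
Hence $p\leq n$, $x_{n-1}^2\leq n^3$, and $x_n\leq px_{n-1}\leq n^3$.
\end{proof}

Throughout, $I$ denotes a subset of $[n]$ with $|I|\geq2$, and $J:=[n]-I$. The \emph{slice} through $y\in V(\R_+)$ is
\[
S_I(y):=\{\,x\in V\::\:x_J=y_J\,\}.
\]
It has dimension $|I|-1$ and is preserved by $\G_I$. Note that $S_{[n]}(y)=V$.

\begin{lem}\label{lem:slice}
Each slice $S_I(y)$ is irreducible.
\end{lem}

\begin{proof}
Take distinct $i,j\in I$. The equation of the slice is a monic quadratic in $x_i$, with discriminant
\[
(p_{ij}^2-4)\,x_j^2-4\sum_{l\neq i,j}x_l^2 .
\]
As a polynomial in $x_j$ this has no linear term. Its other two coefficients are nonzero, as one sees by evaluating them at $y$. So it is not a square.
\end{proof}

A polynomial $f$ agrees on $V$ with a unique $P+Qx_i$, where $P$ and $Q$ do not involve $x_i$. By (\ref{eq:vieta}), the polynomial
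\[
\Nm_if:=P^2+PQ\prod_{l\neq i}x_l+Q^2\sum_{l\neq i}x_l^2
\]
agrees on $V$ with $f\cdot(f\circ m_i)$. It does not involve $x_i$. If $f$ does not involve $x_i$ then $\Nm_if=f^2$.

\section{Dynamics of the Markoff moves}

We identify elements of $\G$ with reduced words in the letters $1,\ldots,n$. Thus $i_0i_1\ldots i_r$ stands for $m_{i_0}m_{i_1}\ldots m_{i_r}$, and the \emph{first} letter is the move applied \emph{last}.

\begin{lem}\label{lem:ABC}
Let $o$ be a root, let $g$ be a reduced word with first letter $i$, and let $x=g.o$. Put $t(x):=x_i'/x_i$. For $j\neq i$ the following hold.
\begin{description}
\item[A] $x_i$ is the unique largest coordinate of $x$, and $0<t(x)\leq1$.
\item[B] The move $m_j$ increases $x_j$, and $\|m_jx\|\geq(p_{ij}(x)-1)\|x\|$.
\item[C] $t(m_jx)\leq t(x)$. Moreover $p_{il}(x)<\sqrt8$ for at most one $l\neq i$.
\end{description}
\end{lem}

\begin{proof}
If $g=i$ then $x_i=o_i'\geq o_i$. This exceeds every $o_l<o_i$, and by (\ref{eq:up}) it exceeds every other $o_l$ with $l\neq i$. So \textbf{A} holds for words of length one. Now \textbf{A} and \textbf{B} follow by induction from (\ref{eq:up}).

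For \textbf{C} we use the identity that underlies the McShane identity for $V$ (cf.\ \cite{HTZ}). By (\ref{eq:vieta}),
\[
\frac{t(x)}{(1+t(x))^2}=\frac{x_ix_i'}{(x_i+x_i')^2}=\sum_{l\neq i}\frac1{p_{il}(x)^2}.
\]
The left side is at most $1/4$, which gives the second statement. It is also increasing in $t\in(0,1]$. Since $p_{ji}(m_jx)=p_{ij}(x)$, and $p_{jl}(m_jx)=p_{il}(x)x_i/x_j>p_{il}(x)$ for $l\neq i,j$, the first statement follows.
\end{proof}

In particular, \emph{no coordinate ever decreases as a reduced word is applied to a root}. The norm increases strictly from the second move on, so the stabilizer of a root has order at most $2$.

An \emph{$I$-word} is a reduced word, possibly empty, with letters in $I$. Its \emph{depth} is the largest $N$ such that it is a concatenation of $N$ words that each contain every letter of $I$. The depth is $0$ if some letter of $I$ is missing. The next lemma is the heart of the paper.

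\begin{lem}\label{lem:interval}
Let $o$ be a root and $B\geq1$ an integer. Let $ug$ be reduced, where $u$ is an $I$-word of depth $\geq B$ with first letter $i$. Put $x=ug.o$, $y=g.o$ and $A=\prod_{l\in J}x_l$, and suppose that $y_l\geq1$ for all $l\in I$. If $b\in\Z^{I-\{i\}}$ and $0<\|b\|\leq B$, then
\[
\Big|\sum_{l\in I-\{i\}}b_l\log x_l\Big|\ \geq\ \min_{l\in I}\log y_l-3B(1+|\log A|).
\]
\end{lem}

\begin{proof}
Write $u=i_0i_1\ldots i_r$. Put $x^0=x$ and $x^{k+1}=m_{i_k}x^k$, so that $x^k$ is obtained by deleting the first $k$ letters of $u$. For $k\leq r$ the largest coordinate of $x^k$ has index $i_k$, and $x^k\geq y$ coordinatewise. By \textbf{A} and \textbf{C}, the numbers $\tau_k:=\log(1+t(x^k))$ satisfy
\begin{equation}\label{eq:tau}
0<\tau_0\leq\tau_1\leq\ldots\leq\tau_r\leq\log2 .
\end{equation}

We define vectors $b^k\in\Z^I$, and write $\mu_k$ for the entry of $b^k$ with index $i_k$. Let $b^0$ be $b$ extended by $\mu_0=0$. Obtain $b^{k+1}$ from $b^k$ by reflecting the entry with index $i_{k+1}$ in $\mu_k$, so that
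\[
\mu_{k+1}=2\mu_k-b^k_{i_{k+1}} .
\]
This step is invertible and preserves constant vectors, so no $b^k$ is constant. Put
\[
\Lambda_k:=\sum_{l\in I}(b_l^k-\mu_k)\log x_l^k-\mu_k\log A .
\]
The quantity to be estimated is $|\Lambda_0|$. The coefficient of $\log x^k_{i_k}$ in $\Lambda_k$ is zero, so we may replace $x^k$ by $x^{k+1}$ there. With $j=i_{k+1}$, the coefficient of $\log x^{k+1}_j$ is then $\mu_k-\mu_{k+1}$. By (\ref{eq:vieta}),
\[
\log x_j^{k+1}=\sum_{l\in I-\{j\}}\log x_l^{k+1}+\log A-\tau_{k+1}.
\]
Substituting this gives
\begin{equation}\label{eq:rec}
\Lambda_k=\Lambda_{k+1}-(\mu_k-\mu_{k+1})\tau_{k+1}.
\end{equation}

Let $H_k$ be the smallest closed interval containing the entries of $b^k$, so $H_0\subset[-B,B]$. Call $k$ \emph{interior} if $\mu_k$ lies in the interior of $H_k$. If $k+1$ is interior then both endpoints of $H_{k+1}$ are entries of $b^k$, so $H_{k+1}\subset H_k$.

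Suppose that $0,\ldots,k$ are all interior, and that $i_{k'}\ldots i_k$ contains every letter of $I$. Then each entry of $b^k$ equals $\mu_{k''}$ for some $k'\leq k''\leq k$, and so lies in the interior of $H_{k'}$. Hence $H_k$ is shorter than $H_{k'}$ by at least $2$. This cannot happen $B$ times in succession, because $b^k$ is not constant. As $u$ has depth $\geq B$, there is a least $K\leq r$ that is not interior.

We have $|\mu_k|\leq B$ for $k<K$, and $|\mu_K|\leq3B$. The integers $b_l^K-\mu_K$ are all $\geq0$ or all $\leq0$, and they are not all zero. Therefore
\[
|\Lambda_K|\geq\min_{l\in I}\log y_l-3B|\log A| .
\]
If $K=0$ we are done. Otherwise (\ref{eq:rec}), summation by parts and (\ref{eq:tau}) give
\[
|\Lambda_0-\Lambda_K|=\Big|\sum_{k=1}^{K-1}\mu_k(\tau_{k+1}-\tau_k)-\mu_K\tau_K\Big|\leq4B\log2<3B.\qedhere
\]
\end{proof}

For $K\subset[n]$ put $h(x_K):=\log(2+\|x_K\|)$, understood to be $\log2$ if $K$ is empty. All coordinates in the orbit of a root $o$ are at least $\min_lo_l$, and $p_{ij}\geq p_{ij}(o)>2$ on this orbit. So there is $c=c(o)>0$ such that
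\begin{equation}\label{eq:p}
\log(p_{ij}(x)-1)\geq c\,h(x_K)\qquad\text{if }x\in\G.o\text{ and }i,j\notin K .
\end{equation}

\begin{prop}\label{prop:sep}
Given a root $o$ and integers $B,M\geq1$, there is $N$ with the following property. Let $x=ug.o$, where $ug$ is reduced and $u$ is an $I$-word of depth $\geq N$ with first letter $i$. Then for $b\in\Z^{I-\{i\}}$ with $0<\|b\|\leq B$,
\[
\Big|\sum_{l\in I-\{i\}}b_l\log x_l\Big|\geq M\,h(x_J).
\]
For $I=[n]$ the number $N$ can be chosen independently of $o$.
\end{prop}

\begin{proof}
Write $u=u_1u_2u_3$, where the three words have depths at least $B$, $1$ and $N-B-1$. Put $z=u_3g.o$ and $y=u_2.z$. Each $l\in I$ indexes the largest coordinate at some stage between $z$ and $y$, so $y_l\geq\|z\|>1$. By Lemma \ref{lem:interval}, the sum has absolute value at least
\[
\log\|z\|-3B(1+|\log A|).
\]
We have $|\log A|\ll_o h(x_J)$. By \textbf{B} and (\ref{eq:p}), every letter of $u_3$ but the last adds at least $c\,h(x_J)$ to the logarithm of the norm. So $\log\|z\|\geq c(N-B-2)h(x_J)$, which proves the first statement.

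If $I=[n]$ then $A=1$. A reduced word that contains all letters contains three consecutive distinct letters $j,k,l$. Let $w$ be the point reached when this $k$ is applied. By \textbf{B},
\[
\|m_jw\|\geq(p_{kj}(w)-1)(p_{kl}(w)-1)\|m_kw\|,
\]
and by \textbf{C} the factor on the right is at least $\sqrt8-1$. Hence $\|z\|\geq(\sqrt8-1)^{N-B-1}$ for every root $o$.
\end{proof}

\section{The combinatorics of reduced words}

A \emph{pattern} $\pi$ is a finite sequence of \emph{symbols}, each of which is a letter $i$ or a set $I$ with $|I|\geq2$. Multiplying the corresponding $\{m_i\}$ and $\G_I$ in order gives a chain $C_\pi$.

A reduced word \emph{fits} $\pi$ if it is a concatenation, without cancellation, of one word for each symbol: the letter itself for a letter, and an $I$-word for a set $I$. It is \emph{$N$-deep} for $\pi$ if this can be done with all the $I$-words of depth $\geq N$. A word that fits $\pi$ belongs to $C_\pi$.

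The \emph{type} of $\pi$ is $(r_n,r_{n-1},\ldots,r_2)$, where $r_s$ is the number of sets of size $s$ in $\pi$. Types are well ordered lexicographically. The following lemma is in the spirit of Higman's work on the subword order \cite{HIG}.

\begin{lem}\label{lem:shallow}
An $I$-word of depth $<N$ is a concatenation of at most $2N$ words that each omit a letter of $I$. Consequently, given $\pi$ and $N$, one can list finitely many patterns of smaller type such that every word that fits $\pi$ and is not $N$-deep for $\pi$ fits one of them.
\end{lem}

\begin{proof}
Repeatedly remove the shortest prefix that contains every letter of $I$. This can be done at most $N-1$ times, and what remains omits a letter. Each removed prefix is a word omitting a letter, followed by a single letter. This proves the first statement.

For the second, replace one set $I$ in $\pi$ by a sequence of at most $2N$ symbols, each a letter of $I$ or a proper subset of $I$. Do this in all possible ways.
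\end{proof}

We now show that a polynomial either vanishes on a chain, or is nonzero at all of its deep words. The lower bound in the statement is there to make the induction work.

\begin{prop}\label{prop:dichotomy}
Let $o$ be a root, $\pi$ a pattern, $K\subset[n]$, and $f$ a complex polynomial in the variables $x_K$. Either $f$ vanishes on $C_\pi.o$, or there are $N$ and $C$ such that
\[
|f(x)|\geq e^{-Ch(x_K)}
\]
whenever $x=g.o$ and $g$ is $N$-deep for $\pi$.
\end{prop}

\begin{proof}
We induct on the number of symbols, for all $K$ and $f$ at once. For the empty pattern, $x=o$ and there is nothing to prove.

Suppose that $\pi=(i,\pi')$ begins with a letter, and write $x=m_iy$. If $i\notin K$ then $x_K=y_K$, and we apply the inductive hypothesis to $f$. If $i\in K$ then $\|y\|\leq\|x\|=\|x_K\|$ by \textbf{A}, and we apply it to $f\circ m_i$ with $[n]$ in place of $K$.

Suppose now that $\pi=(I,\pi')$ begins with a set. For each $i\in I$ expand
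\begin{equation}\label{eq:expand}
\Nm_if=\sum_bc_{i,b}(x_J)\prod_{l\in I-\{i\}}x_l^{b_l}.
\end{equation}
Let $\mathcal B_i$ be the set of $b$ for which $c_{i,b}$ does not vanish identically on $C_{\pi'}.o$.

\textbf{Case 1: some $\mathcal B_i$ is empty.} Let $y\in C_{\pi'}.o$. Then $f\cdot(f\circ m_i)$ vanishes on $S_I(y)$. This slice is irreducible and invariant under $m_i$, so $f$ vanishes on it. Since $\G_I.y\subset S_I(y)$, the polynomial $f$ vanishes on $C_\pi.o$.

\textbf{Case 2: no $\mathcal B_i$ is empty.} Let $g=ug'$, where $u$ is an $I$-word of depth $\geq N$ and $g'$ is $N$-deep for $\pi'$. Let $i$ be the first letter of $u$. The points $x=g.o$ and $g'.o$ have the same coordinates in $J$, so the terms of (\ref{eq:expand}) with $b\notin\mathcal B_i$ vanish at $x$. By the inductive hypothesis there is $C_1$ such that, for all large $N$,
\[
e^{-C_1h(x_J)}\leq|c_{i,b}(x_J)|\leq e^{C_1h(x_J)},\qquad b\in\mathcal B_i .
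\]
If $i\notin K$ then $\Nm_if=f^2$ involves only $x_K$. In that case we may take the lower bound to be $e^{-C_1h(x_{K\cap J})}$.

Apply Proposition \ref{prop:sep} to the differences of distinct elements of $\mathcal B_i$, with $M\geq2C_1+\log_2(2|\mathcal B_i|)$. For large $N$, the absolute values at $x$ of any two nonzero terms of (\ref{eq:expand}) differ by a factor of at least $2|\mathcal B_i|$. So the sum is at least half of its largest term in absolute value. Also $x_l>1$ for $l\in I$, since each of these coordinates has been the largest. Hence for some $b\in\mathcal B_i$,
\[
|f(x)f(m_ix)|\geq\tfrac12|c_{i,b}(x_J)| .
\]
If $i\notin K$ this gives $|f(x)|^2\geq\frac12e^{-C_1h(x_K)}$. If $i\in K$ then $\|m_ix\|\leq\|x\|=\|x_K\|$, so $h(x_J)\leq h(x_K)$ and $|f(m_ix)|\leq e^{C_2h(x_K)}$ for a constant $C_2$. The required bound follows in both cases.
\end{proof}

\begin{cor}\label{cor:dense}
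For $y\in V(\R_+)$, the set $\G_I.y$ is Zariski dense in $S_I(y)$.
\end{cor}

\begin{proof}
After moving $y$ by $\G_I$ we may assume $y=g'.o$, where $o$ is a root and $g'$ does not begin with a letter of $I$. Let $\pi$ consist of $I$ followed by the letters of $g'$. There are $N$-deep words for $\pi$ for every $N$. So if $f$ vanishes on $\G_I.y=C_\pi.o$, we are in Case 1 above, and $f$ vanishes on $S_I(y)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\textbf{Step 1.} A right translate of a chain is a chain. So by Lemma \ref{lem:root} we may assume that $o$ is a root. Let $f_1,\ldots,f_s$ define $Z$, and put $E:=\{g\in\G:g.o\in Z\}$.

\textbf{Step 2.} We claim that for each pattern $\pi$ there are finitely many patterns $\pi_j$ with $C_{\pi_j}\subset E$, such that every word in $E$ that fits $\pi$ fits one of the $\pi_j$.

We argue by induction on the type of $\pi$. If $C_\pi\subset E$, take $\pi$ itself. Otherwise some $f_k$ does not vanish on $C_\pi.o$. By Proposition \ref{prop:dichotomy} there is $N$ such that no word in $E$ is $N$-deep for $\pi$. By Lemma \ref{lem:shallow}, each word in $E$ that fits $\pi$ then fits one of finitely many patterns of smaller type. The inductive hypothesis applies to these, and the claim follows.

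Every reduced word fits the pattern with the single symbol $[n]$. Applying the claim to this pattern gives $E=\bigcup_jC_{\pi_j}$.

\textbf{Step 3.} Suppose the data are algebraic. The descent to a root can be carried out exactly. The number $N$ in Proposition \ref{prop:sep} is explicit in terms of $n$, $B$, $M$ and upper bounds for the numbers $o_l^{\pm1}$ and $(p_{ij}(o)-2)^{-1}$. The proof of Proposition \ref{prop:dichotomy} is then a recursive procedure, which ends by evaluating polynomials at $o$. It reports either that $f$ vanishes on $C_\pi.o$, or values of $N$ and $C$. In the second case the recursion of Step 2 can continue. That recursion branches finitely and lowers the type, so it terminates. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
A nonzero integer point has nonzero coordinates with positive product. So it is obtained from a point of $V(\Z_+)$ by changing an even number of signs, and these sign changes commute with $\G$. For (1), apply Theorem \ref{thm:main} to each choice of signs and each of the finitely many roots in Lemma \ref{lem:root}. The set $C_\pi.o$ is infinite exactly when $\pi$ contains a set.

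For (2) we may assume, after a sign change, that some $C_\pi.o$ is dense in $W$. As $\dim W>0$, the pattern $\pi$ contains a set. After moving $W$ by an element of $\G$ we may assume $\pi=(I,\pi')$. Let $Y$ be the closure of the projection of $W$ to $\C^J$, and put $W':=\{x\in V:x_J\in Y\}\supset W$.

The set $W'$ is a hypersurface in $Y\times\C^I$, and all its fibers over $Y$ have dimension $|I|-1$. So every component of $W'$ dominates $Y$. By Corollary \ref{cor:dense}, $W$ contains the fibers of $W'$ over a dense subset of $Y$. Hence $W=W'$.
\end{proof}

\section{Proof of Theorem \ref{thm:count}}

We may assume that $o$ is a root. For a reduced word $u$, let $\sigma(u)$ be the number of distinct reduced words, including the empty one, that can be obtained from $u$ by deleting letters. A single letter has $\sigma=2$, and if $uv$ is reduced then
\begin{equation}\label{eq:sub}
\max(\sigma(u),\sigma(v))\leq\sigma(uv)\leq\sigma(u)\sigma(v).
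\end{equation}
Call the place between $u$ and $v$ a \emph{turn} if the last letter of $u$ and the first two letters of $v$ are three distinct letters.

\begin{lem}\label{lem:sigma}
We have $\log\|g.o\|\asymp\sigma(g)$ for all $g\in\G$. If $uv$ is reduced and has a turn between $u$ and $v$, then $\sigma(uv)\gg\sigma(u)\sigma(v)$.
\end{lem}

\begin{proof}
Let $uv$ be reduced, where $u$ has last letter $j$. Put $y=v.o$ and $\theta=\log(\|m_jy\|/\|y\|)\geq0$. We first show
\begin{equation}\label{eq:growth}
\tfrac12\theta\,\sigma(u)\leq\log\|u.y\|\leq n\,\sigma(u)\log\|y\| .
\end{equation}
Among the words counted by $\sigma(u)$, let $s_l$ be the number with first letter $l$. Prefixing a letter $k$ to $u$ changes only $s_k$, which becomes $s_k'=1+\sum_{l\neq k}s_l$. So if $u$ has first letter $i$, then $\sigma(u)=2s_i$, and $s_k'=2s_i-s_k$ for $k\neq i$.

We claim that $x=u.y$ satisfies, for all $l$,
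\[
\log x_i\geq\theta s_i,\qquad\log(x_i/x_l)\geq\theta(s_i-s_l),\qquad\log x_l\leq(1+(n-2)s_l)\log\|y\| .
\]
These hold for $u=j$. They persist when $k$ is prefixed, because (\ref{eq:vieta}) gives $x_i^2/x_k\leq x_k'\leq\prod_{l\neq k}x_l$. This proves (\ref{eq:growth}).

If $v$ is a single letter, then $\theta\gg1$ by \textbf{B} and (\ref{eq:p}). With (\ref{eq:sub}) and (\ref{eq:growth}) this gives the first statement. At a turn, let $i,l$ be the first two letters of $v$. Then $y_l=\|m_iy\|\geq\|y\|^{1/(n-1)}$ and $l\neq i,j$. So \textbf{B} and (\ref{eq:p}) give $\theta\gg\log\|y\|\gg\sigma(v)$, and the second statement follows from (\ref{eq:growth}) and the first.
\end{proof}

\textbf{Step 1.} For each $I$ and $L\geq1$,
\begin{equation}\label{eq:one}
|\{u\in\G_I:\sigma(u)\leq L\}|\asymp L^{\beta(|I|)} .
\end{equation}
For $|I|=2$ this holds because $\sigma$ is twice the length of a nonempty word. For $m=|I|\geq3$, note that $\sigma$ depends only on the word, and that $V_{m,m}(\Z_+)$ is a nonempty finite union of orbits. So (\ref{eq:one}) follows from Theorem \ref{thm:GMR} and Lemma \ref{lem:sigma}, both applied to $V_{m,m}$. By symmetry, (\ref{eq:one}) remains true for $L\geq2$ if the first letter of $u$ is prescribed.

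Let $\pi$ be a pattern with sets $I_1,\ldots,I_r$, where $r\geq1$. Let $\beta_\pi$ be the largest of the $\beta(|I_j|)$, and suppose it is attained $t_\pi+1$ times. Partial summation and (\ref{eq:one}) give, as $L\to\infty$,
\begin{equation}\label{eq:tuples}
\Big|\Big\{(u_j)\in\prod_j\G_{I_j}:\prod_j\sigma(u_j)\leq L\Big\}\Big|\asymp L^{\beta_\pi}(\log L)^{t_\pi},
\end{equation}
again with or without prescribed first letters.

\textbf{Step 2.} By Section \ref{sec:proof}, $E$ is the set of words that fit one of finitely many patterns. Discard any pattern that no word fits, so that adjacent letters in a pattern are distinct. If a symbol is contained in an adjacent set $I$, as an element or a subset, delete it. This does not change the chain, and words that fitted before still fit. So we may assume there are no such symbols.

Fix one of these patterns $\pi$, with at least one set. For each $I_j$ prescribe a letter of $I_j$, chosen outside the preceding symbol if that symbol is a set. Substitute for each $I_j$ an $I_j$-word $u_j$ with this first letter. The result is reduced. It also determines the $u_j$, since each $u_j$ ends just before the next letter outside $I_j$, or at the end of the word. By (\ref{eq:sub}) and (\ref{eq:tuples}), there are $\gg L^{\beta_\pi}(\log L)^{t_\pi}$ words with $\sigma\leq L$ that fit $\pi$.

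\textbf{Step 3.} For the matching upper bound, let $g$ fit $\pi$, and let $s$ be the number of symbols of $\pi$. Choose the fitting for which $(|u_1|,\ldots,|u_r|)$ is lexicographically largest. We claim that every junction between consecutive symbols is within $2s$ letters of a turn or of an end of $g$.

If not, the $2s$ letters on each side of some junction form one alternating word in two letters. On each side, some symbol receives two consecutive letters of this word, and is therefore a set containing both letters. Move all the junctions between these two sets two places to the right. This gives another fitting, which is lexicographically larger. The claim follows.

By Lemma \ref{lem:sigma} and (\ref{eq:sub}), applied at each junction from left to right, we get $\sigma(g)\gg\prod_j\sigma(u_j)$. By (\ref{eq:tuples}), there are $\ll L^{\beta_\pi}(\log L)^{t_\pi}$ words with $\sigma\leq L$ that fit $\pi$.

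The map $g\mapsto g.o$ is at most two to one, and $\log\|g.o\|\asymp\sigma(g)$. So the theorem follows on taking the pattern with the fastest growth. If this pattern contains a set of size $m$, then $Z$ contains a translate of a slice of dimension $m-1$, by Corollary \ref{cor:dense}. The statement for $V(\Z)$ follows by summing over roots and sign changes. \qed

\section{Subvarieties and the curve complex}\label{sec:curves}

We first record a version of Proposition \ref{prop:dichotomy} that is uniform in $o$.

\begin{prop}\label{prop:uniform}
If $f$ does not vanish identically on $V$, there is $N$ such that $f(g.o)\neq0$ for every root $o$ and every $[n]$-word $g$ of depth $\geq N$.
\end{prop}

\begin{proof}
As $V$ is irreducible, each $\Nm_if$ is a nonzero polynomial in the variables other than $x_i$. Let $i$ be the first letter of $g$. By the last statement of Proposition \ref{prop:sep}, for large $N$ independent of $o$, one term of $\Nm_if$ at $g.o$ exceeds the sum of the others in absolute value. So $\Nm_if(g.o)\neq0$.
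\end{proof}

Now let $n=4$. The vertices of $\mathcal C$ are the isotopy classes of one sided simple closed curves in $\Sigma$, and a set of curves spans a simplex if they pairwise intersect once. We use the following facts from \cite{HN} and \cite[Sections 2, 4 and 5]{MAGEE}.
\begin{enumerate}
\item Every vertex lies in a $3$-simplex.
\item The group $\G$ acts on ordered $3$-simplices, with $m_i$ changing only the $i$th curve. Every $3$-simplex has an ordering in the orbit of a fixed $\Delta_0$.
\item For a finite area hyperbolic structure $X$ and an ordered $3$-simplex $\Delta$, the numbers $\sqrt{2\sinh(\ell_\alpha(X)/2)}$, $\alpha\in\Delta$, form a point $\langle X,\Delta\rangle\in V(\R_+)$. Moreover $\langle X,g.\Delta\rangle=g.\langle X,\Delta\rangle$.
\end{enumerate}
Teichm\"uller space is identified with $V(\R_+)$ by $X\mapsto\langle X,\Delta_0\rangle$.

\begin{proof}[Proof of Theorem \ref{thm:curves}]
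Choose $f$ that vanishes on $Z$ but not on $V$, and let $N$ be given by Proposition \ref{prop:uniform}. Suppose $\langle X,\Delta_0\rangle\in Z$, and write this point as $g.o$ with $o$ a root. Then $g$ has depth $<N$.

The simplex $\Delta:=g^{-1}.\Delta_0$ satisfies $\langle X,\Delta\rangle=o$. Every point of $\G.o$ is coordinatewise at least $o$, so $\Delta$ contains a shortest one sided simple closed geodesic of $X$. By Lemma \ref{lem:shallow}, $g$ is a product of at most $2N$ words that each omit a letter. Such a word leaves one curve of a simplex unchanged. Hence every curve of $\Delta$ is within distance $2N+1$ of $\Delta_0$ in $\mathcal C$.
\end{proof}

\end{document}
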